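\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb C}} \def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\FF{{\mathbb F}}
\def\va{{\bf a}} \def\vb{{\bf b}} \def\vh{{\bf h}} \def\vu{{\bf u}}
\def\vw{{\bf w}} \def\vx{{\bf x}} \def\vy{{\bf y}} \def\vz{{\bf z}}
\def\vA{{\bf A}} \def\vB{{\bf B}}
\def\cG{{\cal G}} \def\cK{{\cal K}} \def\cT{{\cal T}}
\def\Kmax{K_{\max}}
\def\sgn{\operatorname{sgn}}
\def\Real{\operatorname{Re}}

\title{Sparse MIMO Radar with Deterministic Waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit MIMO radar waveforms of length $N_t$ for which $\ell_1$-minimization recovers $N_t^{1-o(1)}$ targets per receive antenna in the azimuth-delay-Doppler domain. No waveform can handle more than $N_t$, while earlier worst-case guarantees for $\ell_1$-recovery with explicit waveforms stop at order $\sqrt{N_t}$. Nothing in the waveforms, the arrays or the scene is random. We require that delays occupy an $N_t^{-o(1)}$ fraction of the period and that targets do not form dense streaks in Doppler. Recovery is exact without noise. With noise, the average error per target is within a factor of order $\sqrt{\log N}$ of the noise level, where $N$ is the number of resolution cells. For targets separated by a constant number of cells, the same holds without any grid.
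\end{abstract}

\section{Introduction}\label{s:intro}

A radar designer fixes a waveform once and has no say in the scene that it will meet. The theory of compressive radar does not yet reflect this. Its strong guarantees draw the waveform or the scene at random, and often both.

Strohmer and Friedlander~\cite{SF} studied a co-located MIMO radar with $N_T$ transmitters, $N_R$ receivers and $N_t$ samples per receiver. They showed that the lasso detects about $N_RN_t/\log N$ targets among $N$ azimuth-delay-Doppler cells; see~\cite{DR} for this form of the bound. Their waveforms are Gaussian, and their targets lie exactly on a grid, at random positions and with random phases. Fixed supports and restricted isometry bounds are treated in~\cite{DR,KMR}, still with random waveforms. The grid is removed in~\cite{HMS,H}, with random waveforms and random phases.

The conclusion of~\cite{SF} raises the question of deterministic waveforms. Kerdock codes work when the arrays and the scene are random~\cite{SW}. When nothing is random, the known guarantees for $\ell_1$-recovery come from coherence and allow only about $\sqrt{N_t}$ targets. The standard example is the Alltop sequence~\cite{HS,PRT}. There are explicit waveforms that determine up to $N_t/2$ targets uniquely~\cite{Mal}, and there are identification methods built on chirps~\cite{FG,HBC}. To our knowledge none of these gives a convex or greedy decoder that is stable, uniformly over scenes, beyond the square-root level.

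The same bottleneck is familiar for general matrices. For the restricted isometry property it was broken in~\cite{BDFKK}, and the exponent has recently been raised to $2/3$~\cite{KM}. If one asks only for error bounds in $\ell_1$, explicit lossless expanders~\cite{GUV,KT} give almost linear sparsity~\cite{BGIKS,dC}. These matrices are not radar matrices. In radar, all the columns belonging to one azimuth are time-frequency shifts of a single vector.

In this paper we construct waveforms, given by the closed formula~\eqref{waveform}, that raise the exponent for radar from $1/2$ to the optimal value $1$. More precisely:

\begin{itemize}
\item On the grid of~\cite{SF}, with its stepsizes, we recover every admissible scene. Such a scene may contain $N_RN_t^{1-o(1)}$ targets with arbitrary amplitudes and phases. The grid has all $N_t$ Doppler values and $N_t^{1-o(1)}$ delays. Admissibility limits the number of targets in each angle class and excludes dense Doppler streaks. The second restriction is void for static scenes, and also if the Doppler grid is thinned by a factor $N_t^{o(1)}$.
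\item The grid can be dropped. If the targets are a constant number of cells apart, a convex program finds their continuous azimuths, delays and Doppler shifts exactly, and it is stable under noise.
\end{itemize}

It is classical that a chirp observes a projection of the delay-Doppler plane along a line. We use chirps that are quadratic in the base-$q$ \emph{digits} of time. The first new ingredient is a family of such chirps whose projections realize the multiplicity-code expander of Kalev and Ta-Shma~\cite{KT}. The second is a transfer from digitwise shifts to physical delays and Doppler shifts that does not amplify the noise. The use of expanders for $\ell_1$-recovery is due to~\cite{BGIKS}, and linear expanders were implemented by Walsh--Hadamard samples in~\cite{CI}. Our treatment of noise off the grid follows the pattern of~\cite{CFG,TBR}.

Subsection~\ref{ss:notation} fixes notation, and Section~\ref{s:setup} describes the model and the waveforms. Targets on the grid are treated in Section~\ref{s:grid} and targets off the grid in Section~\ref{s:offgrid}. Section~\ref{s:conclusion} states what remains open. Two auxiliary results are proved in the appendices.

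\subsection{Notation}\label{ss:notation}

We write $e(x)=e^{2\pi i x}$. Inner products are linear in the first argument. The restriction of a vector $\vx$ to a set $S$ is $\vx_S$. We put $\sgn(z)=z/|z|$ and $\sgn(0)=0$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $o(1)$ refers to $N_t\to\infty$. Throughout, $N_t$ exceeds a sufficiently large absolute constant.

For an integer $m\ge1$ and $k\in\ZZ_m=\{0,\dots,m-1\}$, let
$$\kappa_m(k)=\min\Big\{1,\frac{1}{2\min\{k,m-1-k\}}\Big\}.$$
If $I$ is an interval of at most $m$ integers and $x\in[k/m,(k+1)/m]$ modulo $1$, then summing a geometric series and a harmonic series gives
\begin{equation}\label{geom}
\Big|\frac1m\sum_{t\in I}e(xt)\Big|\le\kappa_m(k),\qquad
\sum_{k\in\ZZ_m}\kappa_m(k)\le 3+\log m .
\end{equation}

\section{Problem formulation and signal model}\label{s:setup}

\subsection{The model for the azimuth-delay-Doppler domain}

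We use the model of~\cite{SF} with element spacings $d_T=1/2$ and $d_R=N_T/2$. The waveforms have period $T$ and bandwidth $B$, and $N_t=2BT$. Put $N_\beta=N_TN_R$. We measure the sine of the azimuth, the delay and the Doppler shift in units of the stepsizes
$$\Delta_\beta=\frac{2}{N_\beta},\qquad \Delta_\tau=\frac1{2B},\qquad \Delta_f=\frac1T,$$
and call the resulting coordinates $\theta=(\alpha,\tau,\nu)$. Here $\alpha$ is taken modulo $N_\beta$ and $\nu$ modulo $N_t$. A \emph{cell} is a point with integer coordinates.

Transmitter $k$ sends an $N_t$-periodic sequence $s_k$. For integer $\tau$, the normalized response to a unit target at $\theta$ is
\begin{equation}\label{column}
\va_\theta=\frac{1}{\sqrt{N_R}}\big(e(m\alpha/N_R)\big)_{m=0}^{N_R-1}\otimes\va'_\theta,
\qquad
\va'_\theta(l)=\frac{e(\nu l/N_t)}{\sqrt{N_t}}\sum_{k=0}^{N_T-1}e(k\alpha/N_\beta)\,s_k(l-\tau),
\end{equation}
where $0\le l<N_t$. The grid is
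$$\cG=\ZZ_{N_\beta}\times\{0,\dots,N_\tau-1\}\times\ZZ_{N_t},\qquad N=|\cG|.$$
Let $\vA$ be the $N_RN_t\times N$ matrix with columns $\va_\theta$, $\theta\in\cG$. A scene $\vx\in\CC^{\cG}$ produces the data
$$\vy=\vA\vx+\vw,$$
where $\vw$ has independent ${\cal CN}(0,\sigma^2)$ entries. In this normalization $|x_\theta|^2/\sigma^2$ is the output SNR of~\cite{SF}.

As in~\cite{DR}, the cells with a given value of $\alpha$ modulo $N_R$ form an \emph{angle class}. The first factor in~\eqref{column} depends only on the class, and the $N_R$ possible factors are orthonormal.

\subsection{The waveforms}\label{ss:waveforms}

We assume $N_T\le N_t$. Our results are stated in terms of
\begin{equation}\label{parameters}
\Lambda=\big\lceil e^{3(\log N_t)^{3/4}}\big\rceil,\qquad
M=e^{(\log N_t)^{1/3}},\qquad
\Kmax=\frac{N_t}{\Lambda}=N_t^{1-o(1)} .
\end{equation}
Let $r=\lceil(\log N_t)^{1/4}\rceil$, let $q$ be the largest prime with $q^{r+1}\le N_t$, and put
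$$n=q^r,\qquad n_0=q^{r-1},\qquad N_p=\lfloor N_t/n\rfloor .$$
Bertrand's postulate gives $N_t<(2q)^{r+1}$. Thus $\log q=(1-o(1))(\log N_t)^{3/4}$ and $q^3\le\Lambda$, whereas $r\log M={\cal O}((\log N_t)^{7/12})$. It follows that
\begin{equation}\label{sizes}
\begin{gathered}
q\le N_p\le 2^{r+1}q,\qquad N_t\le q^{r+2},\qquad
\Kmax\le 2^{r+1}q^{r-2}\le n_0/2,\\
(2rM^5)^r=q^{o(1)},\qquad (3+\log N_T)(6+2\log q)^r\le M .
\end{gathered}
\end{equation}

For an integer $m=\sum_i m_iq^i\ge0$ written in base $q$, let $\pi_m(X)=\sum_i m_iX^i\in\FF_q[X]$. Put $\psi(x)=e(x/q)$ for $x\in\FF_q$. We cut the period into pulses of length $n$, of which $N_p$ are complete. For $0\le b<N_T$, $0\le t<n$ and $0\le pn+t<N_t$, define
\begin{equation}\label{waveform}
g_b(pn+t)=\psi\Big(\int_0^p\pi_{t+nb}(X)^2\,dX\Big),
\qquad
s_k=\frac1{N_T}\sum_{b=0}^{N_T-1}e(-kb/N_T)\,g_b .
\end{equation}
The integral is the formal antiderivative in $\FF_q[X]$, evaluated at $p$ modulo $q$. It is defined because the integrand has degree at most $4r+2<q-1$.

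The total transmit power $\sum_k|s_k(l)|^2$ equals $1$ at every sample. This is the power that the random waveforms of~\cite{SF} have on average. With $D(x)=N_T^{-1}\sum_{k=0}^{N_T-1}e(kx)$ we have
\begin{equation}\label{beams}
\sum_ke(k\alpha/N_\beta)\,s_k=\sum_bD_{\alpha,b}\,g_b,
\qquad D_{\alpha,b}:=D\Big(\frac{\alpha}{N_\beta}-\frac b{N_T}\Big).
\end{equation}
For every real $\alpha$ we have $\sum_b|D_{\alpha,b}|^2=1$ and, by~\eqref{geom}, $\sum_b|D_{\alpha,b}|\le3+\log N_T$. When $\alpha$ runs through one angle class, the matrix $(D_{\alpha,b})$ is circulant and unitary. In particular its absolute column sums obey the same bound.

\subsection{The target model}

A \emph{streak} is a set of $\Lambda$ cells with the same azimuth, the same delay and cyclically consecutive Doppler values. A finite set $S$ of cells is \emph{admissible} if
\begin{itemize}
\item[(A1)] each of the $N_R$ angle classes contains at most $\Kmax$ elements of $S$;
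\item[(A2)] each streak contains at most $M$ elements of $S$.
\end{itemize}
More generally, a vector indexed by cells is admissible if its $\ell_1$-norm is at most $\Kmax$ on each class and at most $M$ on each streak. Both conditions are invariant under translation.

Targets may occupy adjacent cells, since $M$ grows faster than every power of $\log N_t$. They may also be arranged along lines or lattices. Their amplitudes and phases are arbitrary.

\subsection{The recovery algorithm}

Without noise we use basis pursuit, which minimizes $\|\vx'\|_1$ subject to $\vA\vx'=\vy$. With noise we use the lasso,
\begin{equation}\label{lasso}
\min_{\vx'}\ \tfrac12\|\vA\vx'-\vy\|_2^2+\lambda\|\vx'\|_1 .
\end{equation}

\section{Recovery of targets on the grid}\label{s:grid}

\begin{theorem}\label{th:grid}
Let $N_t$ exceed an absolute constant, let $N_T\le N_t$ and $N_\tau\le N_t/\Lambda$, and let $N_R$ be arbitrary. Use the waveforms~\eqref{waveform}.
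\begin{itemize}
\item[(a)] Every $\vx$ with admissible support is the unique solution of basis pursuit with $\vy=\vA\vx$.
\item[(b)] Let $\lambda=4\sigma\sqrt{\log N}$. With probability at least $1-1/N$ over the noise, the following holds simultaneously for all $\vx\in\CC^{\cG}$ and all admissible $S\subset\cG$. Every solution $\tilde\vx$ of~\eqref{lasso} obeys
\begin{equation}\label{error}
\|\tilde\vx-\vx\|_1\le 32\,|S|\,\sigma\sqrt{\log N}+8\|\vx_{S^c}\|_1 .
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Remark:}
\begin{itemize}
\item[(i)] The columns of one angle class span a space of dimension at most $N_t$. Hence (A1) is optimal up to the factor $\Lambda=N_t^{o(1)}$, for all waveforms and all decoders. An error of order $\sigma$ per target is unavoidable even when the support is known.

\item[(ii)] Condition (A2) holds automatically if only Doppler values divisible by $\Lambda$ occur, and in particular in the Doppler-free case. For $N_T=N_R=1$ we obtain an explicit system of $N_t^{2-o(1)}$ time-frequency shifts of one constant-modulus vector in $\CC^{N_t}$, for which basis pursuit recovers \emph{every} vector with at most $\Kmax=N_t^{1-o(1)}$ nonzero entries.

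\item[(iii)] Suppose there are $K$ targets on an admissible set, each of modulus at least $\sigma\sqrt{\rm SNR}$, and threshold $\tilde\vx$ at half this level. By~\eqref{error}, the number of missed targets plus the number of false alarms is at most $64K\sqrt{\log N/{\rm SNR}}$. So an SNR of order $\log N$, as in~\cite{SF}, suffices to detect any fixed fraction less than one of the targets, whatever their dynamic range. We do not claim exact support recovery at that SNR.

\item[(iv)] Replacing each $s_k$ by its inverse unitary Fourier transform exchanges delay and Doppler. The theorem then holds with all $N_t$ delays and at most $N_t/\Lambda$ Doppler values, with streaks taken along the delay axis.
\end{itemize}

The proof rests on Lemma~\ref{le:filter}, which provides a receive filter of small norm with any prescribed admissible response. We reach it in three steps. We first compute how the pulses react to digitwise shifts. We then show that most pulses separate any moderately large set of such shifts. Finally we expand physical shifts in digitwise ones.

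Identify $t\in\{0,\dots,n-1\}$ with its digit vector in $\FF_q^r$, and write $\ominus$ for subtraction in $\FF_q^r$. For $a,\xi\in\FF_q^r$ define an operator on $\CC^n$ by
$$(W_{a,\xi}\,g)(t)=\psi(\xi\cdot t)\,g(t\ominus a).$$
These $n^2$ operators form an orthonormal basis of the $n\times n$ matrices for the inner product $n^{-1}\operatorname{trace}(Y_2^*Y_1)$.

A \emph{label} is a triple $\ell=(b,a,\xi)$ with $0\le b<N_T$ and $a,\xi\in\FF_q^r$. For $0\le p<N_p$ let
$$v_{p,\ell}=W_{a,\xi}\,\big(g_b(pn+t)\big)_{t=0}^{n-1}.$$
All entries of $v_{p,\ell}$ have modulus one. To the label $\ell$ we attach the polynomials
$$R_\ell=X^r\pi_b-\pi_a,\qquad
\Phi_{\ell,i}(X)=\xi_i+2\int_0^XU^iR_\ell(U)\,dU\quad(0\le i<r),$$
and we write $\Phi_\ell=(\Phi_{\ell,0},\dots,\Phi_{\ell,r-1})$. Two distinct labels \emph{collide} at $p\in\FF_q$ if $\Phi_\ell(p)=\Phi_{\ell'}(p)$.

\begin{lemma}\label{le:chirps}
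\begin{itemize}
\item[(a)] If $\ell\ne\ell'$ do not collide at $p$ modulo $q$, then $\langle v_{p,\ell},v_{p,\ell'}\rangle=0$.
\item[(b)] There are pairwise distinct polynomials $f_\ell\in\FF_q[X]$ of degree less than $4r$ such that a collision of $\ell$ and $\ell'$ at $p$ implies $f_\ell^{(k)}(p)=f_{\ell'}^{(k)}(p)$ for $0\le k<r$.
\item[(c)] We have $\|\va_\theta\|_2^2\le2$ for all real $\alpha,\nu$ and all integers $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The digit polynomial of $(t\ominus a)+nb$ is $\pi_t+R_\ell$. Expanding the square in~\eqref{waveform} gives
$$v_{p,\ell}(t)=\psi\Big(\int_0^pR_\ell^2\Big)\,\psi\Big(\int_0^p\pi_t^2\Big)\,\psi\big(t\cdot\Phi_\ell(p)\big).$$
The first factor does not depend on $t$, and the second does not depend on $\ell$. The claim follows from the orthogonality of characters.

(b) Write $(X-U)^{r-1}=\sum_{i<r}c_i(X)U^i$ and put $f_\ell=\sum_ic_i\Phi_{\ell,i}$. Since $\deg R_\ell\le2r+1$, we have $\deg f_\ell\le3r+1<4r$. The sum $\sum_ic_i^{(k)}(X)X^i$ is $0$ for $k<r-1$ and $(r-1)!$ for $k=r-1$. As $\Phi_{\ell,i}'=2X^iR_\ell$, induction on $k$ gives
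$$f_\ell^{(k)}=\sum_ic_i^{(k)}\Phi_{\ell,i}\quad(0\le k<r),\qquad f_\ell^{(r)}=2(r-1)!\,R_\ell .$$
The first identity proves the statement about collisions. By the second, $f_\ell$ determines $R_\ell$, and hence $a$ and $b$. It then determines $\sum_i\xi_ic_i$. The $c_i$ are nonzero monomials of distinct degrees, so it determines $\xi$ as well.

(c) The $p$-th pulse of $g_b$ is $v_{p,(b,0,0)}$. By (b), two labels collide at fewer than $4r$ residues. Each residue occurs at most $2N_p/q$ times among $0\le p<N_p$, and the incomplete pulse has length less than $n\le N_t/q$. Hence $|\langle g_b,g_{b'}\rangle|\le(8r+1)N_t/q$ for $b\ne b'$. By~\eqref{beams},
$$\|\va_\theta\|_2^2\le1+(3+\log N_T)^2(8r+1)/q\le2 .\qedhere$$
\end{proof}

From now on put
$$d=4r\lfloor q/M^5\rfloor .$$

\begin{lemma}\label{le:isolate}
Let $H$ be a set of at most $3M^3\Kmax$ labels. There are a set of labels $\widehat H\supset H$ and subsets $H_p\subset\widehat H$, $p\in\FF_q$, with the following properties.
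\begin{itemize}
\item[(a)] No two elements of $H_p$ collide at $p$.
\item[(b)] Every $\ell\in\widehat H$ lies in $H_p$ for all but at most $d$ values of $p$.
\item[(c)] Every $\ell\notin\widehat H$ collides with an element of $\widehat H$ for at most $2d$ values of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $H\ne\emptyset$. Let $m=\lfloor q/M^5\rfloor$. By~\eqref{sizes},
$$2|H|d\le q^{r-1+o(1)},\qquad \binom{m+r}{r}\ge\Big(\frac mr\Big)^r=q^{r-o(1)} .$$
So Lemma~\ref{le:chirps}(b) and Lemma~\ref{le:KT} in Appendix A apply to every nonempty set $G$ of at most $2|H|$ labels. They give an element that collides with the rest of $G$ for at most $d$ values of $p$. Put this element last and repeat with the others. We obtain an ordering of $G$ in which each element collides with its predecessors for at most $d$ values of $p$. In particular,
\begin{equation}\label{expansion}
\Gamma(G):=\sum_{p\in\FF_q}\big|\{\Phi_\ell(p):\ell\in G\}\big|\ge(q-d)|G| .
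\end{equation}

Start from $H$. As long as some label outside the current set collides with it for more than $2d$ values of $p$, add that label. Each addition raises $\Gamma$ by less than $q-2d$. After $|H|$ additions we would have a set of size $2|H|$ with
$$\Gamma<q|H|+(q-2d)|H|=(q-d)\,2|H|,$$
contrary to~\eqref{expansion}. So the process stops at a set $\widehat H$ of size less than $2|H|$, and this set satisfies (c). Order $\widehat H$ as above, and let $H_p$ consist of the elements that do not collide with a predecessor at $p$. Then (a) and (b) hold.
\end{proof}

We now return to physical shifts. Let
$$\cG_0=\ZZ_{N_\beta}\times\{-n_0,\dots,n_0\}\times\ZZ_{N_t},$$
which contains $\cG$ by~\eqref{sizes}. Let $J=\{t:n_0\le t<n-n_0\}$. If $t\in J$ and $|\tau|\le n_0$, then $0\le t-\tau<n$. Thus the echo at time $pn+t$ comes from pulse $p$. For $\theta\in\cG_0$ and $\ell=(b,a,\xi)$ define
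\begin{equation}\label{gamma}
\gamma_\theta(\ell)=D_{\alpha,b}\cdot\frac1n\sum_{t\in J:\ t\ominus a=t-\tau}e(\nu t/N_t)\,\psi(-\xi\cdot t).
\end{equation}

\begin{lemma}\label{le:digits}
Let $\theta=(\alpha,\tau,\nu)\in\cG_0$.
\begin{itemize}
\item[(a)] For $0\le p<N_p$ and $0\le t<n$,
$$e(\nu pn/N_t)\sum_\ell\gamma_\theta(\ell)\,v_{p,\ell}(t)=\sqrt{N_t}\;{\bf 1}_J(t)\,\va'_\theta(pn+t).$$
\item[(b)] If $\theta'\in\cG_0$ lies in the same angle class as $\theta$, then
$$\sum_\ell\gamma_{\theta'}(\ell)\overline{\gamma_\theta(\ell)}
=\delta_{\alpha,\alpha'}\,\delta_{\tau,\tau'}\,\frac1n\sum_{t\in J}e\big((\nu'-\nu)t/N_t\big).$$
\item[(c)] We have $\sum_\ell|\gamma_\theta(\ell)|\le M$. If $\vz\in\CC^{\cG_0}$ is admissible and supported on one angle class, then $\sum_{\theta'}|z_{\theta'}||\gamma_{\theta'}(\ell)|\le M^2$ for every $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $Y$ on $\CC^n$ by $(Yg)(t)=e(\nu t/N_t)g(t-\tau)$ for $t\in J$, and $(Yg)(t)=0$ otherwise. The second factor in~\eqref{gamma} is the coefficient of $W_{a,\xi}$ in the expansion of $Y$. Together with~\eqref{beams} this gives (a). Parseval's identity for this expansion and the unitarity of $(D_{\alpha,b})$ give (b).

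For (c), fix $a$ and split $J$ according to the borrow pattern $\epsilon\in\{0,1\}^r$, where $\epsilon_i=1$ if and only if $t_i<a_i$. Membership in $J$ means $1\le t_{r-1}\le q-2$. So each part is a product of intervals of digits. On the part with pattern $\epsilon$, the integer $t-(t\ominus a)$ has the constant value $\sum_i(a_i-q\epsilon_i)q^i$. Let $m(\tau,a)$ be the number of patterns for which this value is $\tau$. For a given $\epsilon$, each of $\tau$ and $a$ determines the other. Therefore
\begin{equation}\label{borrows}
\sum_am(\tau,a)\le2^r,\qquad\sum_\tau m(\tau,a)\le2^r .
\end{equation}

Let $\nu_0,\dots,\nu_{r-1}$ be the first $r$ digits in the base-$q$ expansion of $\nu/N_t\in[0,1)$. Then $q^i\nu/N_t\in[\nu_i/q,(\nu_i+1)/q)$ modulo $1$. The summand in~\eqref{gamma} equals $\prod_ie\big(t_i(q^i\nu/N_t-\xi_i/q)\big)$, so the sum over each part factors. By~\eqref{geom},
\begin{equation}\label{gammabound}
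|\gamma_\theta(\ell)|\le|D_{\alpha,b}|\;m(\tau,a)\prod_{i=0}^{r-1}\kappa_q(\nu_i-\xi_i).
\end{equation}
By~\eqref{geom}, \eqref{borrows} and~\eqref{sizes}, the sum of the right side over $(b,a,\xi)$ is at most
$$(3+\log N_T)\,2^r(3+\log q)^r\le M .$$
The same bound holds for its sum over $\alpha$ in one class, over $\tau$, and over all digit strings $(\nu_0,\dots,\nu_{r-1})$. The cells with given $\alpha$, $\tau$ and digit string have at most $N_t/n+1\le\Lambda$ consecutive Doppler values. They lie in one streak, on which $\vz$ has $\ell_1$-norm at most $M$. This proves the second bound.
\end{proof}

The next lemma is the key estimate. The losses from Lemma~\ref{le:digits}(c) affect only the accuracy of the filter, where the rarity of collisions absorbs them. They do not enter its norm.

\begin{lemma}\label{le:filter}
For every admissible $\vz\in\CC^{\cG_0}$ there is $\vh\in\CC^{N_RN_t}$ with
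$$\|\vh\|_2\le\|\vz\|_2\qquad\text{and}\qquad
\max_{\theta\in\cG_0}\big|\langle\vh,\va_\theta\rangle-z_\theta\big|\le\frac1M .$$
\end{lemma}

\begin{proof}
The first factors in~\eqref{column} are orthonormal. It therefore suffices to treat one angle class, with $\va'_\theta$ in place of $\va_\theta$ and $\vh\in\CC^{N_t}$. All cells below belong to this class.

\medskip\noindent{\bf Step 1: The filter.} Put
$$Z_p(\ell)=\sum_{\theta'}z_{\theta'}\,e(\nu'pn/N_t)\,\gamma_{\theta'}(\ell),\qquad
E(\ell)=\sum_{\theta'}|z_{\theta'}||\gamma_{\theta'}(\ell)| .$$
By Lemma~\ref{le:digits}(c), we have $|Z_p(\ell)|\le E(\ell)\le M^2$ and $\sum_\ell E(\ell)\le M\Kmax$. Hence
$$H=\{\ell:E(\ell)>1/(3M^2)\}$$
has at most $3M^3\Kmax$ elements. Note that $H$ does not depend on $p$. Take $\widehat H$ and $H_p$ from Lemma~\ref{le:isolate}, reading the index of $H_p$ modulo $q$, and define
$$h_p=\sum_{\ell\in H_p}Z_p(\ell)\,v_{p,\ell}\qquad(0\le p<N_p).$$
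Let $\cT=\{pn+t:0\le p<N_p,\ t\in J\}$. Set $\vh(pn+t)=N_t^{-1/2}h_p(t)$ on $\cT$, and $\vh=0$ elsewhere.

\medskip\noindent{\bf Step 2: Its norm.} Let $\zeta_{\alpha,\tau}(l)=\sum_{\nu'}z_{(\alpha,\tau,\nu')}\,e(\nu'l/N_t)$. The vectors $v_{p,\ell}$, $\ell\in H_p$, are orthogonal and have squared norm $n$. By Lemma~\ref{le:digits}(b) and Parseval's identity,
$$\|\vh\|_2^2\le\frac n{N_t}\sum_p\sum_\ell|Z_p(\ell)|^2
=\sum_{\alpha,\tau}\frac1{N_t}\sum_{l\in\cT}|\zeta_{\alpha,\tau}(l)|^2\le\|\vz\|_2^2 .$$

\medskip\noindent{\bf Step 3: The error due to collisions.} Put $\tilde Z_p(\ell)=n^{-1}\langle h_p,v_{p,\ell}\rangle$. Parts (a) and (b) of Lemma~\ref{le:digits} give, respectively,
\begin{align*}
\langle\vh,\va'_\theta\rangle&=\frac n{N_t}\sum_pe(-\nu pn/N_t)\sum_\ell\overline{\gamma_\theta(\ell)}\,\tilde Z_p(\ell),\\
z^\circ_\theta:=\frac1{N_t}\sum_{l\in\cT}\zeta_{\alpha,\tau}(l)\,e(-\nu l/N_t)
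&=\frac n{N_t}\sum_pe(-\nu pn/N_t)\sum_\ell\overline{\gamma_\theta(\ell)}\,Z_p(\ell).
\end{align*}
At most one term of $h_p$ contributes to $\tilde Z_p(\ell)$. So we always have $|\tilde Z_p(\ell)-Z_p(\ell)|\le2M^2$. If $\ell\in H_p$, the difference is zero. If $\ell\notin\widehat H$ and $\ell$ collides with no element of $\widehat H$ at $p$, then $\tilde Z_p(\ell)=0$ and the difference is at most $1/(3M^2)$.

For each $\ell$, these two cases cover all but $2d$ residues, by Lemma~\ref{le:isolate}. They therefore cover all but $4dN_p/q$ pulses. Since $\sum_\ell|\gamma_\theta(\ell)|\le M$, we get
\begin{equation}\label{err1}
\big|\langle\vh,\va'_\theta\rangle-z^\circ_\theta\big|
\le M\Big(\frac1{3M^2}+\frac{8M^2d}{q}\Big)\le\frac1{3M}+\frac{32r}{M^2}\le\frac2{3M}.
\end{equation}

\medskip\noindent{\bf Step 4: The error due to discarded samples.} By Fourier inversion, $z_\theta-z^\circ_\theta$ is given by the sum that defines $z^\circ_\theta$, taken over $l\notin\cT$. The complement of $\cT$ consists of $2N_p$ intervals of length $n_0$ and one interval of length less than $n$. Let $I$ be one of them.

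The Doppler values $\nu'$ whose cyclic distance from $\nu$ lies in $[k\Lambda,(k+1)\Lambda)$ are covered by two streaks. For these values, $|\sum_{l\in I}e((\nu'-\nu)l/N_t)|$ is at most $|I|$ if $k=0$, and at most $N_t/(2k\Lambda)\le n_0/(2k)$ if $k\ge1$. Hence
$$\Big|\sum_{l\in I}\zeta_{\alpha,\tau}(l)\,e(-\nu l/N_t)\Big|\le2M|I|+Mn_0(1+\log N_t).$$
We sum over the intervals and use $N_pn_0\le N_t/q$ and $n\le N_t/q$. This gives
$$|z_\theta-z^\circ_\theta|\le\frac{M(9+3\log N_t)}{q}\le\frac1{3M}.$$
Together with~\eqref{err1}, this proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:grid}:}
Let $S\subset\cG$ be admissible, $K=|S|$, and $\vu\in\CC^{\cG}$. Apply Lemma~\ref{le:filter} to $\vz=\sgn(\vu_S)$, extended by zero. We obtain
\begin{equation}\label{nsp}
\|\vu_S\|_1=\langle\vu,\vz\rangle\le|\langle\vA\vu,\vh\rangle|+\frac{\|\vu\|_1}{M}
\le\sqrt K\,\|\vA\vu\|_2+\frac{\|\vu\|_1}{M}.
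\end{equation}
The triangle inequality gives, for every $\vx$,
\begin{equation}\label{triangle}
\|\vx\|_1-\|\vx+\vu\|_1\le2\|\vu_S\|_1-\|\vu\|_1+2\|\vx_{S^c}\|_1 .
\end{equation}
If $\vx_{S^c}=0$, $\vA\vu=0$ and $\vu\ne0$, the right side is negative by~\eqref{nsp}. This proves (a).

By Lemma~\ref{le:chirps}(c), each $|\langle\vw,\va_\theta\rangle|$ exceeds $\lambda/2$ with probability at most $N^{-2}$. So $\|\vA^*\vw\|_\infty\le\lambda/2$ with probability at least $1-1/N$. On this event, put $\vu=\tilde\vx-\vx$ and compare the values of~\eqref{lasso} at $\tilde\vx$ and $\vx$:
$$\tfrac12\|\vA\vu\|_2^2\le\tfrac\lambda2\|\vu\|_1+\lambda\big(\|\vx\|_1-\|\vx+\vu\|_1\big).$$
Inserting~\eqref{triangle} and~\eqref{nsp}, and using $M\ge8$, we find
$$\tfrac\lambda4\|\vu\|_1\le2\lambda\sqrt K\|\vA\vu\|_2-\tfrac12\|\vA\vu\|_2^2+2\lambda\|\vx_{S^c}\|_1
\le2\lambda^2K+2\lambda\|\vx_{S^c}\|_1 .$$
This is~\eqref{error}. \qed

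\section{Recovery of targets off the grid}\label{s:offgrid}

Fractional delays require a continuous-time waveform. Fix a smooth even function $\chi$ with $0<\chi\le1$ on $(-1,1)$ and $\chi=0$ elsewhere. Let $\varphi$ be the real, even Schwartz function with Fourier transform $\hat\varphi(x)=\chi(2x)$. Transmitter $k$ now sends the signal
$$t\mapsto\sum_{l\in\ZZ}s_k(l)\,\varphi(t-l),$$
with $s_k$ from~\eqref{waveform} and time measured in samples. This signal has period $T$ and bandwidth $B$, and its energy is at most that of $s_k$.

Targets may lie anywhere in
$$\Theta=(\RR/N_\beta\ZZ)\times[0,N_t/\Lambda]\times(\RR/N_t\ZZ).$$
We write $|\theta-\theta'|$ for the Euclidean distance, with wrap-around in the periodic coordinates. The sampled response to a unit target at $\theta\in\Theta$ is
\begin{equation}\label{atom}
\vb_\theta=\sum_{j\in\ZZ}\varphi(j-\tau)\,\tilde\va_{(\alpha,j,\nu)},\qquad
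\tilde\va_{(\alpha,j,\nu)}=e\Big(-\frac{m_1\alpha}{N_\beta}-\frac{m_3\nu}{N_t}\Big)\va_{(\alpha,j,\nu)},
\end{equation}
where $m_1=\lfloor(N_\beta-1)/2\rfloor$ and $m_3=\lfloor(N_t-1)/2\rfloor$. The extra phase factor merely refers the amplitudes to the center of the virtual array and the middle of the period.

A scene is a complex measure $\mu=\sum_{k=1}^Kx_k\delta_{\theta_k}$ on $\Theta$. It produces the data $\vy=\vB\mu+\vw$, where $\vB\mu=\int\vb_\theta\,d\mu(\theta)$. We call the scene \emph{$\Delta$-admissible} if $|\theta_k-\theta_{k'}|\ge\Delta$ for $k\ne k'$, and if rounding the $\theta_k$ to nearest cells gives an admissible set. We denote total variation by $\|\cdot\|_{\rm TV}$ and put
$$U_k=\{\theta\in\Theta:|\theta-\theta_k|\le1\},\qquad
\rho(\theta)=\min\big\{1,\min_k|\theta-\theta_k|\big\}.$$

\begin{theorem}\label{th:offgrid}
There are absolute constants $\Delta,C_1,C_2$ such that the following holds when $N_t$ exceeds an absolute constant, $N_T,N_R\le N_t$ and $N_\beta\ge3$.
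\begin{itemize}
\item[(a)] Every $\Delta$-admissible scene $\mu$ is the unique complex measure on $\Theta$ of least total variation that produces the data $\vB\mu$.
\item[(b)] Let $\lambda=C_1\sigma\sqrt{\log N_t}$. With probability at least $1-1/N_t$ over the noise, simultaneously for all $\Delta$-admissible scenes, every minimizer $\tilde\mu$ of $\frac12\|\vB\mu'-\vy\|_2^2+\lambda\|\mu'\|_{\rm TV}$ obeys
$$\sum_{k=1}^K|\tilde\mu(U_k)-x_k|+\int\rho^2\,d|\tilde\mu|\le C_2\,K\sigma\sqrt{\log N_t}.$$
\end{itemize}
For $N_T=N_R=1$ the same holds with the azimuth coordinate deleted.
\end{theorem}

In (b), the first term measures the error in the amplitudes, and the second measures misplaced and spurious mass. We give the proof for $N_\beta\ge3$. For a single antenna, simply omit $\alpha$ throughout. We assume $\Delta\ge3$, and the constants $c,C$ below do not depend on $\Delta$.

We first extend Lemma~\ref{le:filter} to continuous parameters. For $m\ge1$ let
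$$F_m(x)=\frac{\sum_{|v|\le m}\chi\big(\frac{v}{m+1}\big)\,e(vx)}{\sum_{|v|\le m}\chi\big(\frac{v}{m+1}\big)},
\qquad
\cK(\theta)=F_{m_1}\Big(\frac\alpha{N_\beta}\Big)\,\frac{(\varphi*\varphi)(\tau)}{\|\varphi\|_{L^2}^2}\,F_{m_3}\Big(\frac\nu{N_t}\Big).$$
The kernel $\cK$ is real and even in each coordinate, and $\cK(0)=1$. By Lemma~\ref{le:kernel} in Appendix B,
\begin{equation}\label{kernel}
|\cK(\theta)|\le1-c\min\{1,|\theta|^2\},\qquad
|\partial\cK(\theta)|\le C(1+|\theta|)^{-8}
\end{equation}
for every derivative $\partial$ of order at most three, including order zero. In particular, the Hessian of $\cK$ at $0$ is diagonal, with entries at most $-c$.

\begin{lemma}\label{le:contfilter}
Let $\theta_1,\dots,\theta_K$ be the positions in a $\Delta$-admissible scene. Given complex numbers $c_{k,i}$ of modulus at most one, put
$$Q_k(\theta)=c_{k,0}\,\cK(\theta-\theta_k)+\sum_{i=1}^3c_{k,i}\,\partial_i\cK(\theta-\theta_k),\qquad Q=\sum_kQ_k .$$
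There is $\vh$ with $\|\vh\|_2\le C\sqrt K$ such that $\langle\vh,\vb_\theta\rangle-Q(\theta)$ and its derivatives of order at most two are bounded on $\Theta$ by $C(\log N_t)^2/M$.
\end{lemma}

\begin{proof}
Define $Q^\circ$ in the same way as $Q$, but with $\varphi$ in place of $\varphi*\varphi$ in the kernel. Consider the product of a translate of $\varphi$ with a translate of $\varphi$ or $\varphi'$. Its Fourier transform vanishes outside $(-1,1)$. By Poisson summation, its sum over $\ZZ$ equals its integral. Consequently
\begin{equation}\label{poisson}
Q(\alpha,\tau,\nu)=\sum_{j\in\ZZ}\varphi(j-\tau)\,Q^\circ(\alpha,j,\nu).
\end{equation}

Let $\theta_k^*$ be the rounded positions. Lemma~\ref{le:kernel} and the decay of $\varphi$ give
$$|Q^\circ(\theta)|\le C\sum_k(1+|\theta-\theta_k^*|)^{-8}\le C.$$
On the cells, the middle expression is the convolution of the indicator of an admissible set with a sequence of $\ell_1$-norm at most $C$. So the restriction of $Q^\circ$ to $\cG_0$ is $C$ times an admissible vector, and it has $\ell_2$-norm at most $C\sqrt K$. These properties depend only on moduli, so the phase in~\eqref{atom} is harmless. Lemma~\ref{le:filter} therefore yields $\vh$ with $\|\vh\|_2\le C\sqrt K$ such that
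$$G_j(\alpha,\nu):=\langle\vh,\tilde\va_{(\alpha,j,\nu)}\rangle-Q^\circ(\alpha,j,\nu)$$
is bounded by $C/M$ for $|j|\le n_0$ and integer $\alpha,\nu$.

Each $G_j$ is a trigonometric polynomial in $(\alpha/N_\beta,\nu/N_t)$. Its frequencies lie in
$$[m_1-N_\beta+1,m_1]\times[m_3-N_t+1,m_3].$$
It is thus determined by its values at integer $\alpha,\nu$. By~\eqref{geom}, the interpolation costs a factor of at most $(3+\log N_\beta)(3+\log N_t)$. Together with Bernstein's inequality, this shows that $G_j$ and its derivatives of order at most two are bounded everywhere by $C(\log N_t)^2/M$ when $|j|\le n_0$. For the remaining $j$ they are bounded by $C\sqrt K\le CN_t$, by Lemma~\ref{le:chirps}(c) and Bernstein's inequality.

By~\eqref{atom} and~\eqref{poisson},
$$\langle\vh,\vb_\theta\rangle-Q(\theta)=\sum_j\varphi(j-\tau)\,G_j(\alpha,\nu).$$
On $\Theta$ we have $0\le\tau\le n_0/2$, and $n_0\ge\sqrt{N_t}$. Since $\varphi$ is a Schwartz function, the terms with $|j|>n_0$ contribute at most $C/N_t$ to this sum and to its derivatives of order at most two. The other terms contribute at most $C(\log N_t)^2/M$.
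\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:offgrid}:}
Let $\tilde\mu$ be any complex measure on $\Theta$, and put $\eta=\tilde\mu-\mu$. Define
$$\eta_{k,0}=\eta(U_k),\qquad \eta_{k,i}=\int_{U_k}(\theta-\theta_k)_i\,d\eta\quad(i=1,2,3),$$
and
$$I_0=\sum_k|\eta_{k,0}|,\qquad I_1=\sum_k\sum_{i=1}^3|\eta_{k,i}|,\qquad
I_2=\int\rho^2\,d|\eta|=\int\rho^2\,d|\tilde\mu| .$$
Let $I=I_0+I_1+I_2$. Partition $\Theta$ into the Voronoi cells $V_k\supset U_k$ of the points $\theta_k$. Suppose that, for each $k$, a function $G_k$ and its derivatives of order at most two are bounded by $L$ on $V_k$. Then Taylor's formula on $U_k$, and the trivial bound on $V_k\setminus U_k$, give
\begin{equation}\label{taylor}
\sum_k\Big|\int_{V_k}G_k\,d\eta\Big|\le CLI .
\end{equation}

Take any $Q_k$ as in Lemma~\ref{le:contfilter}. If $\theta\in V_k$ and $k'\ne k$, then $|\theta-\theta_{k'}|\ge\Delta/2$. By~\eqref{kernel} and the separation, $Q-Q_k$ and its derivatives of order at most two are bounded by $C/\Delta$ on $V_k$. Apply Lemma~\ref{le:contfilter} to $\overline Q$, which has the same form as $Q$, and note that $\int\langle\vb_\theta,\vh\rangle\,d\eta=\langle\vB\eta,\vh\rangle$. Then~\eqref{taylor} gives
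\begin{equation}\label{test}
\Big|\sum_k\int_{V_k}Q_k\,d\eta\Big|\le C\sqrt K\,\|\vB\eta\|_2+\varepsilon I,
\qquad \varepsilon=\frac C\Delta+\frac{C(\log N_t)^2}{M}.
\end{equation}
By taking $\Delta$ and $N_t$ large, we make $\varepsilon$ as small as the following two steps require.

First choose $c_{k,0}=\overline{\sgn\eta_{k,0}}$ and $c_{k,i}=-\overline{\sgn\eta_{k,i}}$ for $i=1,2,3$. On $U_k$,
$$Q_k(\theta)=c_{k,0}+\sum_{i=1}^3c_{k,i}\,\partial_i^2\cK(0)\,(\theta-\theta_k)_i+{\cal O}(\rho(\theta)^2),$$
and $|Q_k|\le C$ elsewhere. So the left side of~\eqref{test} is at least $I_0+cI_1-CI_2$. It follows that
\begin{equation}\label{first}
I\le CI_2+C\sqrt K\,\|\vB\eta\|_2 .
\end{equation}

Next choose $c_{k,0}=\overline{\sgn x_k}$ and $c_{k,i}=0$ for $i=1,2,3$. By~\eqref{kernel},
$$\sum_k\int_{V_k}Q_k\,d\mu=\|\mu\|_{\rm TV},\qquad
\Real\sum_k\int_{V_k}Q_k\,d\tilde\mu\le\|\tilde\mu\|_{\rm TV}-cI_2 .$$
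Combining this with~\eqref{test} and then with~\eqref{first}, we obtain
\begin{equation}\label{second}
\|\mu\|_{\rm TV}-\|\tilde\mu\|_{\rm TV}\le-cI+C\sqrt K\,\|\vB\eta\|_2 .
\end{equation}

If $\vB\eta=0$ and $\|\tilde\mu\|_{\rm TV}\le\|\mu\|_{\rm TV}$, then~\eqref{second} forces $I=0$. From $I_2=0$ we see that $\tilde\mu$ is supported on the points $\theta_k$. Then $I_0=0$ gives $\tilde\mu=\mu$. This proves (a).

For (b), consider the $N_t$ trigonometric polynomials $(\alpha,\nu)\mapsto\langle\tilde\va_{(\alpha,j,\nu)},\vw\rangle$, with $j$ taken modulo $N_t$. By Bernstein's inequality, the supremum of the modulus of each is at most twice its maximum on the grid of spacing $1/100$. These grids have at most $10^4N_t^4$ points in total. By Lemma~\ref{le:chirps}(c) and the union bound, all the suprema are at most $C\sigma\sqrt{\log N_t}$ with probability at least $1-1/N_t$.

On this event, Bernstein's inequality and~\eqref{atom} give a bound of the same order for $\langle\vb_\theta,\vw\rangle$ and its derivatives of order at most two. By~\eqref{taylor},
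$$|\langle\vB\eta,\vw\rangle|\le C\sigma\sqrt{\log N_t}\;I .$$
A minimizer $\tilde\mu$ satisfies
$$\tfrac12\|\vB\eta\|_2^2\le\Real\langle\vB\eta,\vw\rangle+\lambda\big(\|\mu\|_{\rm TV}-\|\tilde\mu\|_{\rm TV}\big).$$
If $C_1$ is large enough, the last two inequalities and~\eqref{second} yield
$$\tfrac c2\lambda I\le C\lambda\sqrt K\,\|\vB\eta\|_2-\tfrac12\|\vB\eta\|_2^2\le C\lambda^2K .$$
Hence $I_0+I_2\le C\lambda K$, which is the claim. \qed

\section{Conclusion}\label{s:conclusion}

Recovering an almost optimal number of radar targets by convex optimization needs neither random waveforms nor a random scene, and it does not need a grid. One explicit train of digital chirps suffices for all admissible scenes.

Our results are asymptotic. We have not optimized $\Lambda$ or $M$, and the length $N_t$ that the proofs require is far beyond practical values. Three questions remain open. The first is whether an explicit waveform can beat the square-root bound on the complete $N_t\times N_t$ delay-Doppler grid, without the restriction on delays and without (A2). The second is whether the $\ell_1$ error bound can be strengthened to exact detection at logarithmic SNR, or to a restricted isometry property. The third is whether $\Lambda$ can be reduced to a power of $\log N_t$.

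\section*{Appendix A}

The following lemma is the core of the analysis of multiplicity-code expanders by Kalev and Ta-Shma~\cite{KT}, which builds on the polynomial method of~\cite{GUV}. We prove the version that we need.

\begin{lemma}\label{le:KT}
Let $q$ be prime, $4r\le q$, $1\le m<q$ and $d=4rm$. Let ${\cal F}\subset\FF_q[X]$ be a nonempty set of polynomials of degree less than $4r$, with $|{\cal F}|\,d<\binom{m+r}{r}$. Then there is $f\in{\cal F}$ with the following property. For all but at most $d$ points $p\in\FF_q$, no other $g\in{\cal F}$ satisfies $g^{(k)}(p)=f^{(k)}(p)$ for all $0\le k<r$.
\end{lemma}

\begin{proof}
For $P\in\FF_q[Y_0,\dots,Y_{r-1}]$ write $P[f]=P(f,f',\dots,f^{(r-1)})\in\FF_q[X]$. If $P$ has total degree at most $m$ and $f\in{\cal F}$, then $\deg P[f]<d$. The requirement that $P[f]=0$ for all $f\in{\cal F}$ is thus a system of at most $|{\cal F}|\,d$ homogeneous linear equations in $\binom{m+r}{r}$ unknowns. Choose a nonzero solution $P$ of least total degree. It is not constant.

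Let $Y_i$ be the last variable that occurs in $P$, and put $P_i=\partial P/\partial Y_i$. Since $m<q$, we have $P_i\ne0$. By the minimality of $P$, there is $f\in{\cal F}$ with $P_i[f]\ne0$. This polynomial has fewer than $d$ roots.

Let $p$ be a point that is not a root. Suppose that some $g\in{\cal F}$, $g\ne f$, has the same derivatives of order less than $r$ at $p$. Then $g-f$ vanishes at $p$ to some exact order $s$ with $r\le s<q$. Hence $(g-f)^{(k)}$ vanishes there to exact order $s-k\ge1$ for each $k\le i$. Expanding $P$ about $(f,f',\dots)$ gives
$$0=P[g]-P[f]=P_i[f]\,(g-f)^{(i)}+\big(\text{terms vanishing at $p$ to order}>s-i\big).$$
The first term on the right vanishes to exact order $s-i$. This is a contradiction.
\end{proof}

\section*{Appendix B}

\begin{lemma}\label{le:kernel}
Each of the three one-dimensional factors $k$ of $\cK$ satisfies
$$|k(x)|\le1-c\min\{1,|x|^2\},\qquad |k^{(j)}(x)|\le C(1+|x|)^{-8}\quad(0\le j\le3).$$
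For the periodic factors, $|x|$ denotes the distance to $0$ with wrap-around. The constants depend only on the fixed function $\chi$.
\end{lemma}

\begin{proof}
The middle factor is a Schwartz function, and it is the Fourier transform of an even probability density. So its second derivative at $0$ is negative, and its modulus is less than one away from $0$. Both bounds follow.

The other two factors have the form $F_m(x/L)$ with $m\ge1$ and $L\in\{2m+1,2m+2\}$. By Poisson summation, the numerator of $F_m(y)$ equals $(m+1)\sum_{j\in\ZZ}\hat\chi((m+1)(j-y))$. The denominator is at least $c(m+1)$. This gives the decay of $k$ and of its derivatives.

For the first bound write $F_m(y)=\sum_v\omega_v\,e(vy)$. The weights $\omega_v$ are nonnegative and sum to one, and $\omega_v\ge c/m$ for $|v|\le m':=\lceil m/2\rceil$. For $|y|\le1/2$,
\begin{align*}
1-|F_m(y)|^2&=\sum_{v,v'}\omega_v\omega_{v'}\big(1-\cos2\pi(v-v')y\big)\\
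&\ge c\Big(1-\Big|\frac{\sin\pi(2m'+1)y}{(2m'+1)\sin\pi y}\Big|^2\Big)\ge c\min\{1,m^2y^2\}.
\end{align*}
The last step is the usual estimate for a Dirichlet kernel with $2m'+1\ge3$ terms.
\end{proof}

\end{document}
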